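# A Counting Proof of Sublinear Latency for Simplified Successive Cancellation Decoding of Polar Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondelli, Hashemi, Cioffi, and Goldsmith proved that simplified successive cancellation (SSC) decoding of a polar code of length $N$ takes $O(N^{1-1/\mu})$ time steps, where $\mu$ is an upper bound on the scaling exponent. This paper gives a short, self-contained proof of their theorem. Every internal node of the pruned decoding tree is described by the place where its path last leaves a fixed interval of Bhattacharyya parameters, together with a binary string of small weight. Counting these descriptions gives the bound.

## I. Introduction

Polar codes [1] reach the capacity of every binary memoryless symmetric (BMS) channel, and a code of length $N$ can be encoded and decoded with $O(N\log N)$ operations. Their error probability at a fixed rate was analyzed in [2]. At a fixed error probability, their gap to capacity is $O(N^{-1/\mu})$, where $\mu$ is an upper bound on the *scaling exponent* [3], [4]. The value $\mu=4.714$ is valid for all BMS channels [4].

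The successive cancellation (SC) decoder estimates one bit after another, so it takes $2N-1$ time steps even on fully parallel hardware. The SSC decoder of Alamdar-Yazdi and Kschischang [5] saves time by handling each constituent code of rate $0$ or $1$ in a single step. Wang and Duursma [6] analyzed a related form of pruning, measuring complexity per information bit.

Mondelli, Hashemi, Cioffi, and Goldsmith [7] showed that the latency of SSC decoding is $O(N^{1-1/\mu})$. Their proof starts from an estimate on fractional moments of the Bhattacharyya process [4, Lemma 6]. From it they bound the number of synthetic channels in an interval whose endpoints approach $0$ and $1$ polynomially fast in $N$. They then prune the decoding tree in several rounds and optimize the lengths of the rounds. The extension to limited parallelism in [8] uses the same pruning strategy. Summing the bound on synthetic channels over all depths would remove the rounds, but would still require the moment estimate.

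This paper proves the theorem of [7] without the moment estimate or the rounds. The scaling exponent is used only to count the synthetic channels in a *fixed* interval, and this count follows directly from its definition. Outside that interval the pruned tree can hardly branch, because one of the two edges leaving each node moves so far toward $0$ or $1$ that a surviving path contains few such edges.

Several ingredients are borrowed. Comparing the Bhattacharyya parameter with a process that doubles or squares, and counting the squarings, goes back to [1], [2]. The quantity $1-Z^2$ is used for noisy channels in [9]. Fixed intervals are studied in [3], and the middle and the ends of $[0,1]$ are treated separately in [4], [10]. Part 3 of Lemma 1 below is essentially [7, Lemma 2], and it is reproved here. The contribution is the description of the surviving nodes in the proof of Theorem 1.

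Section II fixes the notation. Section III contains the theorem and its proof, with two short lemmas verified in Appendix A. Section IV, which the proof does not need, shows that the counting argument loses nothing in the exponent. Section V concludes.

## II. Polar Coding Preliminaries

### A. Channel Polarization

The Bhattacharyya parameter of a BMS channel $W$ is $Z(W)=\sum_y\sqrt{W(y\mid 0)W(y\mid 1)}\in[0,1]$. One step of polarization produces a worse channel $W^0$ and a better channel $W^1$. Applying these operations according to the letters of a binary word $v$ gives a synthetic channel, whose Bhattacharyya parameter is denoted by $Z_v$. The only fact about channels used below is the standard recursion [1, Proposition 5], [11, Exercise 4.62]

$$
Z_{v1}=Z_v^2,\qquad Z_{v0}\in Y(Z_v),\qquad\text{where } Y(x)=\left[x\sqrt{2-x^2},\ 2x-x^2\right]. \tag{1}
$$

### B. Scaling Exponent

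**Definition 1 (Upper bound on scaling exponent):** A number $\mu$ is an *upper bound on the scaling exponent* if some function $h:[0,1]\to[0,1]$, zero at both endpoints and positive on $(0,1)$, satisfies

$$
\lambda:=\sup_{x\in(0,1),\ y\in Y(x)}\frac{h(x^2)+h(y)}{h(x)}<2^{1-1/\mu}. \tag{2}
$$

This is the condition of [7] with both sides doubled. No regularity of $h$ is assumed. Taking suprema over $x$ in $h(x^2)\le\lambda h(x)$ shows that $\lambda\ge1$.

### C. Construction

**Definition 2 (Polar code construction):** For $p_{\rm e}\in(0,1)$ and $N=2^n$, the positions of the code $\mathcal C_{\rm polar}(p_{\rm e},W,N)$ are indexed by the words $v\in\{0,1\}^n$. Position $v$ carries information if $Z_v<p_{\rm e}/N$, and it is frozen otherwise.

### D. Successive Cancellation and Its Simplification

The SC decoding tree consists of the binary words of length at most $n$. Its root is the empty word, the children of $v$ are $v0$ and $v1$, and its leaves are the positions of the code. A node is *Rate-0* if all the leaves of its subtree are frozen, *Rate-1* if they all carry information, and *mixed* otherwise.

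The SSC decoder discards everything below Rate-0 and Rate-1 nodes. As in [7], its latency $\mathcal L$ is the number of nodes that remain. Every ancestor of a mixed node is mixed, so the remaining nodes are the root and the children of the mixed nodes. If there are $M$ mixed nodes, then

$$
\mathcal L=1+2M. \tag{3}
$$

## III. Upper Bound on the Latency of SSC Decoding

**Theorem 1 (Sublinear latency with SSC decoding [7]):** Fix $p_{\rm e}\in(0,1)$ and a number $\mu$ that satisfies Definition 1. For every BMS channel $W$, SSC decoding of $\mathcal C_{\rm polar}(p_{\rm e},W,N)$ has latency $O(N^{1-1/\mu})$. The implied constant does not depend on $W$.

Two lemmas prepare the proof. The first records how the quantity

$$
d(v)=\min\{Z_v,\ 1-Z_v^2\}\in[0,1],
$$

which measures how far $v$ is from being polarized, changes along the tree.

**Lemma 1 (Doubling and squaring):** Let $v$ be a node other than a leaf.

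1. Both children $w$ of $v$ satisfy $d(w)\le 2d(v)$.
2. One can choose a child $v^*$ of $v$ with $d(v^*)\le d(v)^2$.
3. If $v$ is mixed and $N\ge 1/p_{\rm e}$, then $d(v)\ge N^{-3}$.

The second lemma counts the nodes whose Bhattacharyya parameter lies in a fixed interval. Given an integer $\ell\ge1$, call $v$ *central* if $d(v)\ge2^{-\ell}$. Let $C_\ell(n)$ be the number of central nodes of depth less than $n$.

**Lemma 2 (Number of central nodes):** With $h$ and $\lambda$ as in Definition 1, $C_\ell(n)\le c\,n\lambda^n$, where $c$ depends only on $h$ and $\ell$.

*Proof of Theorem 1:* Let $H_2$ be the binary entropy function. Since (2) is strict, we can fix an integer $\ell\ge8$ such that

$$
\lambda\,2^{H_2(4/\ell)}<2^{1-1/\mu}. \tag{4}
$$

Assume that $N\ge1/p_{\rm e}$. For each non-central node $u$ other than a leaf, call the edge from $u$ to $u^*$ *steep*. Thus exactly one of the two edges leaving $u$ is steep.

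By Lemma 1, a steep edge multiplies $d$ by at most $2^{-\ell}$, and any other edge multiplies it by at most $2$. If the path from the root to a mixed node $v$ contains $j$ steep edges, then

$$
2^{-3n}\le d(v)\le 2^{\,n-\ell j},\qquad\text{so}\qquad j\le 4n/\ell .
$$

Let $w$ be the node of this path that follows the last central proper ancestor of $v$. If there is no such ancestor, let $w$ be the root. Every edge from $w$ down to $v$ leaves a non-central node, so at each step it suffices to know whether the steep edge is taken. Hence $v$ is determined by three pieces of data:

- the node $w$, which is the root or a child of a central node, and so has at most $1+2C_\ell(n)$ possible values;
- the number of steps from $w$ to $v$, which lies in $\{0,\dots,n-1\}$;
- the set of those steps that are steep, which is a subset of $\{1,\dots,n\}$ of size at most $4n/\ell$.

The standard bound $\sum_{j\le qn}\binom nj\le2^{nH_2(q)}$, valid for $0<q\le1/2$, now gives

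$$
M\le\bigl(1+2C_\ell(n)\bigr)\,n\,2^{nH_2(4/\ell)}. \tag{5}
$$

By Lemma 2, the right-hand side is $O\bigl(n^2(\lambda\,2^{H_2(4/\ell)})^n\bigr)$. This is $O(N^{1-1/\mu})$ because (4) is strict, and the theorem follows from (3). ∎

**Remark 1 (Binary erasure channel):** For an erasure channel, $Z_{v0}=2Z_v-Z_v^2$. The proof then works with the supremum in (2) restricted to $y=2x-x^2$, provided that $h$ is bounded away from zero on compact subsets of $(0,1)$, as it is when $h$ is continuous. Indeed, the other values of $y$ are then needed only to derive this property in Lemma 2. The corresponding remark in [7] implicitly relies on a lower bound of the same kind, since the constant $c_3$ of [4, Lemma 6] must be finite.

## IV. Tightness of the Counting Argument

The tightness of Theorem 1 is examined numerically in [7]. Inequality (5) holds for every $\ell\ge8$ and does not involve $h$, so it can be applied to an individual channel. The next result shows that it then gives the exact exponent of the latency, in terms of the fixed-interval counts studied in [3]. It does not evaluate that exponent.

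**Proposition 1 (Exponent of the latency):** For every BMS channel $W$ and every $p_{\rm e}\in(0,1)$,

$$
\limsup_{n\to\infty}\frac{\log_2\mathcal L}{n}=\sup_{\ell\ge1}\ \limsup_{n\to\infty}\frac{\log_2\bigl(1+C_\ell(n)\bigr)}{n}.
$$

*Proof:* The inequality "$\le$" follows from (3) and (5) by letting $\ell\to\infty$.

For the converse, fix $\ell$, put $s=\ell+2+\lceil\log_2n\rceil$, and take $n$ so large that $n>s$ and $N\ge1/p_{\rm e}$. Let $v$ be a central node of depth less than $n-s$. By (1), its leftmost leaf has Bhattacharyya parameter at least $Z_v\ge2^{-\ell}>p_{\rm e}/N$. Its rightmost leaf has Bhattacharyya parameter at most

$$
Z_v^{2^s}\le(1-2^{-\ell})^{2^{s-1}}\le e^{-2n}<N^{-2}\le p_{\rm e}/N.
$$

Thus $v$ is mixed, and $\mathcal L\ge1+C_\ell(n-s)$. As $n$ grows, $n-s$ takes every sufficiently large integer value and $(n-s)/n\to1$. This proves "$\ge$". ∎

## V. Conclusions

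The $O(N^{1-1/\mu})$ latency bound of [7] follows from two counts. The definition of $\mu$ limits the number of nodes whose Bhattacharyya parameter lies in a fixed interval. A binomial sum limits the number of ways in which a path can continue outside that interval without being pruned. By Proposition 1, finding the latency exponent of a given channel is the same problem as finding the growth rate of the first count for wide intervals.

## Appendix A. Proof of Intermediate Lemmas

*Proof of Lemma 1:* Write $B_v=1-Z_v^2$. Since $1-x^4\le2(1-x^2)$ and $1-x^2(2-x^2)=(1-x^2)^2$, the recursion (1) gives

$$
Z_{v1}=Z_v^2,\qquad B_{v1}\le2B_v,\qquad Z_{v0}\le2Z_v,\qquad B_{v0}\le B_v^2 .
$$

Hence each of $Z$ and $B$ at most doubles along any edge, which proves part 1. For part 2, take $v^*=v1$ if $Z_v\le B_v$, and $v^*=v0$ otherwise.

For part 3, note that $N\ge1/p_{\rm e}$ forces $N\ge2$. A mixed node $v$ lies above a frozen leaf $f$ and an information leaf $g$. They satisfy $Z_f\ge p_{\rm e}/N\ge N^{-2}$ and, as $Z_g<1/2$, also $B_g\ge3/4\ge N^{-2}$. Both leaves are at most $n$ edges below $v$. Therefore $Z_v\ge Z_f/N\ge N^{-3}$ and $B_v\ge B_g/N\ge N^{-3}$. ∎

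*Proof of Lemma 2:* By (1) and (2), $h(Z_{v0})+h(Z_{v1})\le\lambda h(Z_v)$. This also holds when $Z_v\in\{0,1\}$, since both sides then vanish. Induction on the depth $m$ gives

$$
\sum_{v\in\{0,1\}^m}h(Z_v)\le\lambda^m. \tag{6}
$$

A node $v$ is central exactly when $Z_v$ lies in the compact interval $J=[2^{-\ell},\sqrt{1-2^{-\ell}}]\subset(0,1)$. We claim that $\eta=\inf_Jh$ is positive. Let $x_0\in J$. The interval $Y(x_0)\subset(0,1)$ has an interior point $y$, because $(2-x_0)^2-(2-x_0^2)=2(1-x_0)^2>0$. For all $x$ near $x_0$ we still have $y\in Y(x)$, so $h(x)\ge h(y)/\lambda>0$ by (2). Finitely many such neighborhoods cover $J$, which proves the claim.

By (6), there are at most $\lambda^m/\eta$ central nodes of depth $m$. Summing over $m<n$ and using $\lambda\ge1$ gives $C_\ell(n)\le n\lambda^n/\eta$. ∎

## References

[1] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 7, pp. 3051–3073, 2009.

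[2] E. Arıkan and E. Telatar, "On the rate of channel polarization," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009. arXiv:0807.3806.

[3] S. H. Hassani, K. Alishahi, and R. Urbanke, "Finite-length scaling for polar codes," *IEEE Trans. Inf. Theory*, vol. 60, no. 10, 2014. arXiv:1304.4778.

[4] M. Mondelli, S. H. Hassani, and R. Urbanke, "Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors," *IEEE Trans. Inf. Theory*, vol. 62, no. 12, 2016. arXiv:1501.02444.

[5] A. Alamdar-Yazdi and F. R. Kschischang, "A simplified successive-cancellation decoder for polar codes," *IEEE Commun. Lett.*, vol. 15, no. 12, 2011.

[6] H.-P. Wang and I. Duursma, "Log-logarithmic time pruned polar coding," arXiv:1905.13340, 2019.

[7] M. Mondelli, S. A. Hashemi, J. Cioffi, and A. Goldsmith, "Sublinear latency for simplified successive cancellation decoding of polar codes," *IEEE Trans. Wireless Commun.*, vol. 20, no. 1, pp. 18–27, 2021. arXiv:1909.04892.

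[8] S. A. Hashemi, M. Mondelli, A. Fazeli, A. Vardy, J. Cioffi, and A. Goldsmith, "Parallelism versus latency in simplified successive-cancellation decoding of polar codes," arXiv:2012.13378, 2020.

[9] S. B. Korada and R. Urbanke, "Polar codes are optimal for lossy source coding," *IEEE Trans. Inf. Theory*, vol. 56, no. 4, 2010.

[10] J. Błasiok, V. Guruswami, P. Nakkiran, A. Rudra, and M. Sudan, "General strong polarization," in *Proc. ACM Symp. Theory of Computing*, 2018.

[11] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.
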